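\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem{observation}[thm]{Observation}

\def\calF{{\mathcal{F}}}
\def\calI{{\mathcal{I}}}

\begin{document}
\title{A short explicit disproof of Harris's conjecture\\ on the Hall ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harris conjectured that the fractional chromatic number of a graph exceeds its
Hall ratio by at most a constant factor. This is known to be false, and the
available proofs rely on random graphs. We give a short, deterministic and
self-contained proof that there are triangle-free graphs with Hall ratio less
than $3$ and arbitrarily large fractional chromatic number.
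\end{abstract}

\section{Introduction}
Let $v(G)$ be the order of a graph $G$, $\alpha(G)$ its independence number, and
$\chi_f(G)$ its fractional chromatic number, which is defined in
Section~\ref{sec:frac}. The \emph{Hall ratio} of $G$ is
\[
\rho(G) := \max_{\emptyset \neq X \subseteq V(G)} \frac{|X|}{\alpha(G[X])}\,.
\]
Allowing non-induced subgraphs in the maximum gives the same value.
Every graph satisfies $\rho(G) \le \chi_f(G)$, and Harris proposed a converse in
early versions of~\cite{bib:harris}.

\begin{conj}\label{conj:hall}
The ratio $\chi_f(G)/\rho(G)$ is bounded by an absolute constant.
\end{conj}

Blumenthal, Lidick\'y, Martin, Norin, Pfender and Volec disproved the conjecture
in the following three forms, using joins and iterated compositions of sparse
random graphs.

\begin{thm}[{\cite[Theorems 2--4]{bib:blmnpv}}]\label{thm:old}
For all sufficiently large $P$, each of the following holds for some graph $G$
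with $\rho(G) \le P$:
\begin{enumerate}[(a)]
\item $\chi_f(G) > P^2/33$;
\item $G$ is $K_5$-free and $\chi_f(G) > P^2/82$;
\item $\chi_f(G) \ge e^{\ln^2(P)/5}$.
\end{enumerate}
\end{thm}

Dvo\v{r}\'ak, Ossona de Mendez and Wu~\cite{bib:dow} showed that $\chi_f$ is
unbounded even on graphs with $\rho \le 18$. Steiner~\cite{bib:steiner} lowered
$18$ to $4+\delta$, which implies all of Theorem~\ref{thm:old}, and remarked that
his method reaches $3+\delta$. Both proofs use random multipartite graphs with
parts of very different sizes, and take union bounds over heavy independent sets
and over small dense subgraphs; see also~\cite{bib:nw} for a streamlined account
of this technique. Two further improvements are reported
in~\cite{bib:bint,bib:steiner}. Rigaud and Walczak announced the bound $3$, for
Burling graphs, and Davies, Hatzel and Yepremyan announced the bound
$2+\varepsilon$. We have not seen the proofs of these two results.

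The contribution of this note is an elementary proof of the following statement.

\begin{thm}\label{thm:main}
For every integer $k \ge 0$, there is a triangle-free graph $G$ with
$\rho(G) < 3$ and $\chi_f(G) > k$.
\end{thm}

Taking $k \ge \max\{P^2, e^{\ln^2(P)/5}\}$ gives all three parts of
Theorem~\ref{thm:old} with a single graph, for every $P \ge 3$.
The proof iterates one explicit operation. The Hall ratio is controlled by
counting the leaves of a tree, and the fractional chromatic number by a greedy
walk down a tree. No random graphs or outside results are needed.

The operation itself is not new. It is a minor variant of the one by which
Bonnet, Bourneuf, Duron, Geniet, Thomass\'e and Trotignon~\cite{bib:twincut}
build their \emph{twincut graphs}, which are related to the graphs of
Zykov~\cite{bib:zykov}. Our greedy walk is a fractional version of their search
for a rainbow branch. (They also announce that twincut graphs are subgraphs of
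Burling graphs, which links Theorem~\ref{thm:main} to the result of Rigaud and
Walczak.) Fractional colorings of other Zykov-type graphs are studied
in~\cite{bib:bfssz}. Recently, Bitonti, Illingworth, Noohi and
Tan~\cite{bib:bint} used a different construction on rooted trees to separate
$\rho$ from $\chi_f$ for hypergraphs of uniformity at least $3$; the leaf
count~\eqref{eq:tree} below appears in their argument too. Our main new step is
Lemma~\ref{lem:hall}, which says that the operation preserves the strict
inequality $\rho<3$.

Section~\ref{sec:def} defines the fractional chromatic number and the operation.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:results}, and
Section~\ref{sec:outro} contains some remarks and a question.

\section{Definitions and preliminaries}\label{sec:def}
All graphs are finite, simple and non-null. When the ambient graph is clear,
$\alpha(X)$ denotes the size of a largest independent subset of a set $X$ of
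vertices. In particular, $\alpha(\emptyset)=0$.

\subsection{Fractional chromatic number}\label{sec:frac}
Let $\calI(H)$ be the family of independent sets of a graph $H$. A
\emph{fractional coloring} of $H$ gives each $I \in \calI(H)$ a weight
$x_I \ge 0$ so that, for every vertex, the sets containing it have total weight at
least $1$. The least possible value of $\sum_I x_I$ is $\chi_f(H)$, so
$\chi_f(H) \ge 1$. For $\calF \subseteq \calI(H)$, we write
$x(\calF) := \sum_{I \in \calF} x_I$.

\begin{observation}\label{obs:light}
Let $x$ be a fractional coloring of $H$, let $\calF \subseteq \calI(H)$, and let
$B \subseteq V(H)$ induce a copy of $G$. Then there is $b \in B$ such that the
members of $\calF$ containing $b$ have total weight at most $x(\calF)/\chi_f(G)$.
\end{observation}
\begin{proof}
Let $c$ be the minimum of this total weight over $b \in B$. We may assume $c>0$.
The sets $I \cap B$ for $I \in \calF$, with weights $x_I/c$ (added up when sets
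coincide), form a fractional coloring of $H[B]$. Thus $x(\calF)/c \ge \chi_f(G)$.
\end{proof}

\subsection{Trees of copies of a graph}\label{sec:tree}
Let $G$ be a graph and $m \ge 1$ an integer. The vertices of the graph $T_m(G)$
are the non-empty words of length at most $m+1$ over the alphabet $V(G)$. Words of
length $m+1$ are called \emph{leaves}. The remaining vertices are partitioned
into the \emph{blocks}
\[
B_w := \{wv : v \in V(G)\},
\]
where $w$ ranges over the words of length $0,1,\dots,m-1$. There are two kinds of
edges:
\begin{itemize}
\item in each block $B_w$, we join $wu$ to $wv$ whenever $uv \in E(G)$;
\item we join each leaf to its $m$ prefixes of lengths $1,\dots,m$.
\end{itemize}
Thus the leaves form an independent set, and deleting them results in a disjoint
union of copies of $G$, one on each block.

\begin{observation}\label{obs:triangle}
If $G$ is triangle-free, then so is $T_m(G)$.
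\end{observation}
\begin{proof}
A triangle would have to contain a leaf. However, the neighbors of a leaf lie in
distinct blocks, so they are pairwise non-adjacent.
\end{proof}

\section{Counterexamples to Conjecture~\ref{conj:hall}}\label{sec:results}
We begin with the Hall ratio. Each block that a set $X$ meets provides one unit of
slack. If there are enough such blocks, we can afford to discard the leaves
of $X$. Otherwise these leaves have few neighbors in $X$, and we take all of them.

\begin{lemma}\label{lem:hall}
If $\rho(G) < 3$, then $\rho(T_m(G)) < 3$ for every $m \ge 1$.
\end{lemma}
\begin{proof}
By integrality, $3\alpha(Y) \ge |Y|+1$ for every non-empty subset $Y$ of a block.
No edge joins two different blocks, so
\begin{equation}\label{eq:slack}
3\alpha(Y) \ge |Y| + (\text{the number of blocks meeting } Y)
\end{equation}
for every set $Y$ of vertices of $T_m(G)$ that contains no leaf.

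Fix a non-empty set $X$ of vertices of $T_m(G)$; we must show that
$3\alpha(X) > |X|$. Let $A$ be the set of leaves in $X$, and let $t$ be the number
of blocks meeting~$X$. If $t > |A|$, then \eqref{eq:slack} applied to
$X \setminus A$ gives
\[
3\alpha(X) \ge |X| - |A| + t > |X|.
\]

Now suppose that $t \le |A|$. Then $A \ne \emptyset$, because $X \ne \emptyset$.
The words in $A$ and all their prefixes form a tree rooted at the empty word, in
which $wv$ is a child of $w$ and the childless nodes are exactly the words in $A$.
Let $d(w) \ge 1$ be the number of children of an inner node $w$. Every node except
the root has one parent, and hence
\begin{equation}\label{eq:tree}
\sum_{w \text{ inner}} \bigl(d(w)-1\bigr) = |A|-1.
\end{equation}
Let $S$ be the set of vertices of $X$ with a neighbor in $A$. If a block $B_w$
meets $S$, then $w$ is an inner node and $S \cap B_w$ consists of children of $w$.
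At most $t$ blocks meet $S$, so \eqref{eq:tree} yields
$|S| \le t + |A| - 1 < 2|A|$. Finally, the union of $A$ with any independent
subset of $X \setminus (A \cup S)$ is independent. By~\eqref{eq:slack},
\[
3\alpha(X) \ge 3|A| + \bigl(|X| - |A| - |S|\bigr) > |X|. \qedhere
\]
\end{proof}

Next, we show that for large $m$ the operation raises $\chi_f$ by nearly $1$.

\begin{lemma}\label{lem:frac}
If $r := \chi_f(G)$, then $\chi_f(T_m(G)) \ge r + 1 - r(1-1/r)^m$.
\end{lemma}
\begin{proof}
Fix a fractional coloring $x$ of $T_m(G)$. For a word $w$ of length at most~$m$,
let $\calF_w$ be the family of independent sets that contain some non-empty prefix
of $w$, possibly $w$ itself. For the empty word, this family is empty.

Suppose that $w$ has length less than $m$. By Observation~\ref{obs:light}, there
is $wv \in B_w$ such that the members of $\calF_w$ containing $wv$ have total
weight at most $x(\calF_w)/r$. The family $\calF_{wv}$ consists of $\calF_w$ and
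all the independent sets containing $wv$. Therefore
$x(\calF_{wv}) \ge x(\calF_w) + 1 - x(\calF_w)/r$, that is,
\[
r - x(\calF_{wv}) \le \Bigl(1-\frac1r\Bigr)\bigl(r - x(\calF_w)\bigr).
\]
Starting from the empty word and making $m$ such steps, we reach a word $w$ of
length $m$ with $x(\calF_w) \ge r - r(1-1/r)^m$. A leaf extending $w$ is adjacent
to every non-empty prefix of $w$. The independent sets containing this leaf thus
lie outside $\calF_w$, and they contribute a further weight of at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $k$, starting with $K_1$ for $k=0$. Let $G$ be triangle-free
with $\rho(G)<3$ and $r := \chi_f(G) > k$. Choose $m \ge 1$ so that
$r(1-1/r)^m < r-k$. The graph $T_m(G)$ is triangle-free by
Observation~\ref{obs:triangle}, has Hall ratio less than $3$ by
Lemma~\ref{lem:hall}, and has fractional chromatic number greater than $k+1$ by
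Lemma~\ref{lem:frac}.
\end{proof}

\section{Concluding remarks}\label{sec:outro}
It was asked in~\cite{bib:blmnpv} whether Conjecture~\ref{conj:hall} holds for
triangle-free graphs, and whether it holds for $K_4$-free graphs.
Theorem~\ref{thm:main} answers both questions in the negative, as does the
announced result of Rigaud and Walczak.

The construction also gives a quantitative bound. Let $G_1 := K_1$ and
$G_{k+1} := T_{m_k}(G_k)$, where $m_k := \lceil k \ln(2k) \rceil$. One new color
suffices for the leaves at each step, so $\chi_f(G_k) \le \chi(G_k) \le k$. The
error term in Lemma~\ref{lem:frac} is then at most $k e^{-m_k/k} \le 1/2$, and
hence $\chi_f(G_k) > k/2$. Since $v(G_{k+1})+1 \le (v(G_k)+1)^{m_k+1}$, we have
$\ln\ln v(G_k) = O(k \ln k)$. We thus obtain $n$-vertex graphs with $\rho<3$ and
$\chi_f = \Omega(\ln\ln n / \ln\ln\ln n)$. This is the order of growth that
Steiner~\cite{bib:steiner} proved for his random graphs with $\rho \le 4+\delta$.

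Graphs with $\rho \le 2$ have no odd cycles, so the bound $2+\varepsilon$
announced by Davies, Hatzel and Yepremyan cannot be improved. The proof of
Lemma~\ref{lem:hall} does not reach it, as both of its cases are balanced at the
constant $3$.

\begin{question}
Given $\varepsilon>0$, is there a similarly simple recursive construction of graphs
with $\rho \le 2+\varepsilon$ and unbounded fractional chromatic number?
\end{question}

\end{document}
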